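\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}

\title{Cubic graphs, their Verlinde polytopes,\\ and scissors congruence in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

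\begin{document}

\maketitle

\begin{abstract}
  The Liu--Osserman polytope of a graph is the case $n=2$ of a family of rational polytopes whose lattice points count conformal blocks of $\mathfrak{sl}_n$. We prove, for every $n$, that the polytopes of two connected graphs with equally many vertices and edges are scissors congruent under the unimodular group, in a way that preserves the weights of the leaves. In particular, the symmetry and the associativity of the $\mathfrak{sl}_n$ fusion rules are realized by piecewise linear bijections, uniformly in the level and the weights. The main tools are the Cartier operator and a sequence of products of minors that leads from one side of a nearest neighbor interchange to the other.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{$\{1,3\}$-graph} every vertex is either a \emph{leaf}, of degree one, or a \emph{node}, of degree three. Loops and multiple edges may occur, and an edge is \emph{internal} if neither of its ends is a leaf. Liu and Osserman~\cite{LO} attached to such a graph the polytope of all edge weightings for which the three weights at each node are the sides of a triangle of perimeter at most one. These inequalities are the fusion rules of $\mathfrak{sl}_2$. Our subject is the corresponding polytope for $\mathfrak{sl}_n$.

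Fix $n\ge2$. A \emph{weight} is an integer vector $\lambda=(\lambda_i)_{i\in\ZZ/n}$. Its \emph{level} is the sum of its entries, and it is \emph{dominant} if no entry is negative. We write $\varpi_i$ for the unit vectors and put $(\lambda^*)_i=\lambda_{-i}$ and $(\sigma\lambda)_i=\lambda_{i-1}$. For dominant weights of a common level $k$, the \emph{fusion coefficient} $N(\lambda^1,\dots,\lambda^r)$ is the dimension of the space of $\mathfrak{sl}_n$ conformal blocks on a projective line with $r$ marked points. We set it to zero if some weight is not dominant. It is symmetric in its arguments, and it satisfies~\cite{Beauville}
\begin{equation}\label{eq:fusion}
  N(k\varpi_i,\alpha,\beta^*)=\begin{cases}1&\text{if }\beta=\sigma^i\alpha,\\0&\text{otherwise,}\end{cases}
  \qquad
  N(\alpha,\beta,\gamma,\delta)=\sum_\eta N(\alpha,\beta,\eta^*)N(\gamma,\delta,\eta).
\end{equation}
The numbers $N(\alpha,\beta,\gamma)$ include all Littlewood--Richardson coefficients and, more generally, the structure constants of the quantum cohomology of Grassmannians.

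For a long time, polytopes counting fusion coefficients were available only for $n\le4$~\cite{BKMW,Manon3}. Manon~\cite{Manon} reduced the problem for arbitrary curves to the case of three points on a line, and Fei~\cite{Fei} has recently solved it for all $n$. Thus the existence of a cone as in the next theorem is known. We include a short construction because we need to know how the cone arises. Let $d=(n-1)(n+4)/2$.

\begin{thm}\label{thm:cone}
  The leading exponents of three-point conformal blocks, as defined in Section~\ref{sec:cone}, are the lattice points of a rational polyhedral cone $\calC\subset\IR^{d+1}$. The last coordinate is the level, the three weights $\lambda^1,\lambda^2,\lambda^3$ are linear functions on $\calC$, and the fiber $\calC(\alpha,\beta,\gamma)$ over given weights has $N(\alpha,\beta,\gamma)$ lattice points.
\end{thm}

Let $G$ be a connected $\{1,3\}$-graph with $q\ge1$ nodes, and order the three half-edges at each node. The \emph{Verlinde polytope} $\calP_{G,n}\subset\IR^{qd}$ consists of all choices of a point of $\calC$ of level one for each node, such that the two halves of every internal edge receive dual weights $\eta$ and $\eta^*$. By the factorization rules, the lattice points of $k\calP_{G,n}$ with prescribed leaf weights count the conformal blocks of level $k$ on a curve whose genus is the cyclomatic number of $G$. Hence the Ehrhart quasi-polynomial of $\calP_{G,n}$ depends only on $n$ and on the numbers of vertices and edges of $G$. For $n=2$, labeling each edge by half the entry $\lambda_1$ of its weight gives the polytope of Liu and Osserman, with a finer lattice.

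Haase and McAllister asked whether coincidences of this kind always come from cutting and pasting. By a \emph{unimodular transformation} we mean an element of $\GL_m(\ZZ)\ltimes\ZZ^m$.

\begin{question}\textnormal{\cite[Question~4.1]{HM}}\label{qst}
  If two rational polytopes have the same Ehrhart quasi-polynomial, can one of them be cut into relatively open simplices which, moved by unimodular transformations, partition the other?
\end{question}

In general the answer is negative~\cite{EHS,TW}. It is positive for lattice polytopes, by Erbe, Haase, and Santos~\cite{EHS} in dimension three and by Liu, Tang, and Tao~\cite{LTT} in all dimensions, but Verlinde polytopes need not be lattice polytopes. Fernandes, de Pina, Ram\'irez Alfons\'in, and Robins~\cite{FPRR} obtained a scissors congruence for the Liu--Osserman polytopes from an explicit piecewise linear map of Wakabayashi~\cite{Wak}. In the work of Fei, independence of the graph is an equality of numbers, which holds because both sides are the dimension of one vector space. Our main result is that it comes from a scissors congruence in every rank.

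\begin{thm}\label{thm:main}
  Let $n\ge2$, and let $G$ and $G'$ be connected $\{1,3\}$-graphs with an internal edge and with equally many vertices and edges. Fix a bijection between their leaves. There are a partition of $\calP_{G,n}$ into relatively open rational simplices $\Delta_1,\dots,\Delta_l$ and unimodular transformations $U_1,\dots,U_l$ such that $U_1(\Delta_1),\dots,U_l(\Delta_l)$ partition $\calP_{G',n}$. The resulting bijection preserves the weight of every leaf.
\end{thm}

By the last assertion, the polytopes obtained by fixing rational leaf weights are scissors congruent as well.

Theorem~\ref{thm:main} follows from a statement about one and two nodes. A \emph{congruence} between two rational polyhedral cones is a bijection that matches their lattice points and is linear on each part of a finite partition into relatively open rational cones. Let
\[ \calD=\{(m,m')\in\calC\times\calC:\ \lambda^3(m')=\lambda^3(m)^*\}, \]
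and let $\calD(\alpha,\beta\,|\,\gamma,\delta)$ be the fiber on which the first two weights of $m$ are $\alpha,\beta$ and those of $m'$ are $\gamma,\delta$. A sign $\sim$ between two fibers means that a single congruence of the whole cones carries the first fiber to the second for all real values of the weights.

\begin{thm}\label{thm:local}
  For every $n\ge2$,
  \begin{enumerate}[(a)]
  \item $\calC(\alpha,\beta,\gamma)\sim\calC(\beta,\gamma,\alpha)\sim\calC(\alpha,\gamma,\beta)\sim\calC(\alpha,\sigma\beta,\sigma^{-1}\gamma)$;
  \item $\calD(\alpha,\beta\,|\,\gamma,\delta)\sim\calD(\delta,\beta\,|\,\gamma,\alpha)$.
  \end{enumerate}
\end{thm}

Part~(b) is a weighted nearest neighbor interchange for $\mathfrak{sl}_n$: it realizes the associativity of the fusion product by a piecewise linear bijection. For ordinary tensor products such bijections come from the octahedron recurrence~\cite{HK,KTW}. That recurrence does not respect the level, even for $n=2$.

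Our method is to compare the leading exponents of conformal blocks in different coordinate systems. If one block has the same leading exponent as the canonical volume form in each of two systems, then the two sets of leading exponents are related by a piecewise linear bijection. This is a relative of the wall-crossing of Escobar and Harada~\cite{EH}, but it needs no finite generation. Its proof uses Frobenius splittings that are compatible with leading terms, an idea we take from Knutson~\cite{Knutson} and from Benito, Muller, Rajchgot, and Smith~\cite{BMRS}. Elements that are extremal for their leading exponent also appear in~\cite{FeiLP}. We then join the two sides of Theorem~\ref{thm:local}(b) through $2n-1$ coordinate systems.

Section~\ref{sec:blocks} describes the algebra of conformal blocks, and Section~\ref{sec:charts} develops the comparison of leading exponents. Theorem~\ref{thm:cone} is proved in Section~\ref{sec:cone}, Theorem~\ref{thm:local} in Section~\ref{sec:nni}, and Theorem~\ref{thm:main} in Section~\ref{sec:scissors}. We close with remarks and questions in Section~\ref{sec:remarks}.

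\section{Conformal blocks}\label{sec:blocks}

Let $X$ be the variety of $(n-1)\times n$ matrices of full rank, modulo adding multiples of rows to later rows. We call its points \emph{flags}. Two flags are \emph{opposite} if the spans of their top rows are in general position. The group $\SL_n$ acts on $X$ from the right and preserves a volume form $\Omega$. The regular functions on $X$ are the polynomials invariant under the row operations, and they contain every irreducible representation of $\SL_n$ once.

We use $r=3$ or $r=4$ flags. Let $K=\QQ$ if $r=3$ and $K=\QQ(\eps)$ if $r=4$. Let $\calK_r$ be the field of $\SL_n$-invariant rational functions on $X^r$ over $K$, with a variable $t$ adjoined. An element of $\calK_r$ is \emph{homogeneous} if it is homogeneous in $t$ and in every row of every flag. Its level $k$ is its degree in $t$. Its weights $\lambda^1,\dots,\lambda^r$ have level $k$, and for $0<a<n$ the entry $\lambda^j_a$ is the degree in row $a$ of flag $j$ minus the degree in row $a+1$, the latter being zero if $a=n-1$.

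Dividing the volume form of $X^r$ by that of $\SL_n$ gives a form $\omega_0$ on the quotient. It has no zeros or poles where two of the flags are opposite, since there the group acts freely. Put $\omega=t^{2n}\dlog t\wedge\omega_0$, with an additional factor $\dlog\eps$ if $r=4$. All weights of $\omega$ equal $(2,\dots,2)$, and a permutation of the flags changes $\omega$ at most by a sign.

When flags $2$ and $r$ are opposite, we may assume that flag $r$ has rows $e_n,\dots,e_2$ and that the $a$th row of flag $2$ is $(T_a/T_{a-1})e_a$, where $T_0=t$. Write $u$ for flag $1$ and, if $r=4$, write $u'$ for flag $3$. Everything involving $u'$ or $\eps$ is to be omitted when $r=3$. Up to a constant,
\begin{equation}\label{eq:omega}
  \omega=\Omega(u)\wedge\Omega(u')\wedge\dlog\eps\wedge\bigwedge_{i\in\ZZ/n}T_i^2\dlog T_i,
\end{equation}
because both sides are nowhere vanishing and have the same weights. If $f(u,u')$ has total degree $d_j$ in the $j$th columns, then $fT^\mu$ has $\lambda^2=\mu$ and $\lambda^r=\nu^*$, where $\nu_i=\mu_i+d_i-d_{i+1}$.

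Extend the columns of $u$ and $u'$ to all $j\in\ZZ$ by $u_{j+n}=\eps u_j$ and $u'_{j+n}=u'_j$. For $i\in\ZZ/n$, let $E_i^+(\xi)$ add $\xi$ times column $j$ to column $j+1$, in both matrices and for all $j\equiv i$. Let $E_i^-(\xi)$ likewise add $\xi$ times column $j+1$ to column $j$. Write $\deg_i^\pm f$ for the degree of $f\circ E_i^\pm(\xi)$ in $\xi$. The two actions generate an $\SL_2$, so $\deg_i^-f-\deg_i^+f=d_i-d_{i+1}$. Therefore
\begin{equation}\label{eq:deg}
  \deg_i^+f\le\mu_i\quad\Longleftrightarrow\quad\deg_i^-f\le\nu_i .
\end{equation}
Let $R_r\subset\calK_r$ be the $K$-algebra spanned by the homogeneous elements $fT^\mu$ such that $f$ is regular on $X^{r-2}$ and~\eqref{eq:deg} holds for all $i\in\ZZ/n$.

\begin{lem}\label{lem:blocks}
  \begin{enumerate}[(a)]
  \item $R_r[t^{-1}]=K[X^r]^{\SL_n}[t,t^{-1}]$.
  \item For dominant weights, the component of $R_r$ of weights $\lambda^1,\dots,\lambda^r$ has dimension $N(\lambda^1,\dots,\lambda^r)$.
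  \item $R_3$ is stable under permutations of the flags, and all its weights are dominant.
  \end{enumerate}
\end{lem}
\begin{proof}
  The conditions~\eqref{eq:deg} with $i\ne0$ say that $fT^\mu$ is a regular invariant times a power of $t$. This is the theorem of Parthasarathy, Ranga Rao, and Varadarajan~\cite{PRV}, and it gives~(a). Invariants are the same as highest weight vectors of weight $\nu$ in the tensor product of the first $r-1$ representations. The condition with $i=0$ says that such a vector is killed by the $(\nu_0+1)$st power of $\sum_jz_je_\theta^{(j)}$, where $e_\theta$ is the highest root vector and $(z_j)$ is $(1,0)$ or $(\eps,0,1)$. This is the description of conformal blocks with marked points $z_1,\dots,z_{r-1},\infty$ given in~\cite{FSV}; see also~\cite[Thm.~6.2]{FF} for $r=3$. Hence (b) holds.

  For (c), only the condition with $i=0$ has to be examined. The subgroup $E_0^-$ is central in the stabilizer of flag $3$. On invariants, applying $E_0^-(\xi)$ to flag $1$ is the same as applying $E_0^-(-\xi)$ to flag $2$, so these two flags may be exchanged. Exchanging flags $2$ and $3$ reverses the order of the columns and interchanges the two sides of~\eqref{eq:deg}. Finally, $\lambda^2$ is dominant by definition, and so are the other weights by symmetry.
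\end{proof}

We need some elements $\tau(a,b)\in R_r$ of level one, for $a,b\in\ZZ/n$. They matter only up to a factor in $K^*$. Put $\tau(0,b)=T_b$, and let $0<a<n$. For $r=3$, let $\tau(a,b)$ be $T_b$ times the minor of $u$ on the top $a$ rows and the columns $b+1,\dots,b+a$. Its weights are $\varpi_a,\varpi_b,\varpi_{-a-b}$, and by the Pieri rule it is the only invariant with these weights. For $r=4$, let $\tau(a,b)$ be $T_b$ times the determinant formed by the top $a$ rows of $u$ and the top $n-a$ rows of $u'$ on the columns $b+1,\dots,b+n$. Its weights are $\varpi_a,\varpi_b,\varpi_{-a},\varpi_{-b}$. In both cases $E_i^+$ can change the determinant only through its first column, so $\tau(a,b)\in R_r$. The \emph{staircase} is the product
\[ s=\prod_{j\in\ZZ/2n}\tau_j,\qquad\text{where }\tau_j=\tau(\ceil{j/2},\floor{j/2}). \]
It has the same weights as $\omega$, and it is divisible by $\tau_0=t$.

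\section{Leading exponents}\label{sec:charts}

A \emph{chart} consists of algebraically independent homogeneous generators $x_1,\dots,x_D$ of $\calK_r$ over $K$, together with a total order on the Laurent monomials in $\eps,x_1,\dots,x_D$ that is lexicographic with respect to some list of integer linear forms. If $r=4$, we require that the exponent of $\eps$ be compared either first or last. A chart is \emph{ordinary} if this exponent is compared last, or if $r=3$.

For a nonzero polynomial $f$, let $\hat v(f)$ be the exponent of its largest monomial, and extend $\hat v$ to $\calK_r^*$ by $\hat v(f/g)=\hat v(f)-\hat v(g)$. The \emph{leading exponent} $v(f)\in\ZZ^D$ is obtained by omitting the exponent of $\eps$. For a form $h\dlog\eps\wedge\dlog x_1\wedge\dots\wedge\dlog x_D$, we define $\hat v$ and $v$ to be those of $h$. We name a chart by its map $v$, and write $v(R_r)$ for the set of leading exponents of the homogeneous elements of $R_r$. Such an exponent determines the weights. The chart is \emph{adapted} to a homogeneous $g\in R_r$ if $v(g)=v(\omega)$.

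On a $K$-subspace $W\subset\calK_r$ of finite dimension, $v$ takes exactly $\dim W$ values. For an ordinary chart this is Gaussian elimination. Otherwise, clear denominators and apply Gaussian elimination to the limit of $W$ as $\eps$ tends to $0$ or $\infty$. Moreover, if $f_1,\dots,f_l$ have distinct leading exponents, then $v(\sum c_if_i)=v(f_i)$ for some $i$ with $c_i\ne0$. In an ordinary chart it is the largest such $v(f_i)$.

All our definitions make sense modulo a prime $p$, and give an algebra $R_r^{(p)}$. We always fix finitely many charts, functions and weights first, and then take $p$ large. The charts then remain charts and the functions keep their leading exponents. Each component of $R_r$ is the solution space of a finite linear system over $\ZZ[\eps^{\pm1}]$, so a fixed basis of it reduces to a basis of the corresponding component of $R_r^{(p)}$.

In characteristic $p$, the Cartier operator $\Car$ acts on rational forms of top degree~\cite[Sect.~1.3]{BK}. It is additive, it satisfies $\Car(f^p\zeta)=f\,\Car(\zeta)$, and it preserves regular forms on smooth varieties. In any system of birational coordinates $y$, it sends $y^m\bigwedge\dlog y_i$ to $y^{m/p}\bigwedge\dlog y_i$ if $p$ divides $m$, and to zero otherwise. Put $\Psi(f)=\Car(f\omega)/\omega$. Writing a rational function with a $p$th power as denominator, we see that in every chart
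\begin{equation}\label{eq:cartier}
  p\,\hat v(\Psi(f)\,\omega)\le\hat v(f\omega)\qquad\text{if }\Psi(f)\ne0,
\end{equation}
and that $\Psi(f)$ is nonzero, with equality in~\eqref{eq:cartier}, whenever $p$ divides $\hat v(f\omega)$.

\begin{lem}\label{lem:cartier}
  The map $\Psi$ sends homogeneous elements of $R_r^{(p)}$ to homogeneous elements of $R_r^{(p)}$.
\end{lem}
\begin{proof}
  Let $\zeta=\Omega(u)\wedge\Omega(u')\wedge\dlog\eps$. By~\eqref{eq:omega}, a nonzero value $\Psi(fT^\mu)$ equals $f'T^{\mu'}$, where $\mu_i+2=p(\mu'_i+2)$ and $f'=\Car(f\zeta)/\zeta$ is regular. Fix $i$, and let $y$ be the ratio of the entries of $u$ in positions $(1,i+1)$ and $(1,i)$. Then $E_i^+(\xi)$ sends $y$ to $y+\xi$. Hence $\zeta=dy\wedge\zeta'$ and $f=\sum_{j\le\mu_i}f_jy^j$, where $\zeta'$ and the $f_j$ are defined over the field of $E_i^+$-invariants. The Cartier operator sends $y^jdy\wedge f_j\zeta'$ to $y^{(j+1)/p-1}dy\wedge\Car(f_j\zeta')$ or to zero. Therefore $\deg_i^+f'\le(\mu_i+1)/p-1<\mu_i'+1$.
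\end{proof}

A map $\phi$ from a semigroup to an ordered group is \emph{sublinear} if $\phi(m+m')\le\phi(m)+\phi(m')$ and $\phi(lm)=l\phi(m)$ for all positive integers $l$.

\begin{lem}\label{lem:wall}
  Let $v$ and $v'$ be charts adapted to the same $g\in R_r$, with $v'$ ordinary. Then
  \[ \phi(m)=\min\{v'(f):\ f\in R_r\text{ homogeneous},\ v(f)=m\} \]
  is a sublinear bijection $v(R_r)\to v'(R_r)$ that preserves the weights. The norm of $\phi(m)$ is at most a constant times the level of $m$.
\end{lem}
\begin{proof}
  Let $W$ be a component of $R_r$. The subspaces of $W$ defined by upper bounds on $v'$ form a complete flag, and each step of this flag adds exactly one value of $v$. So $\phi$ is a bijection, and $W$ has a basis of elements $f_m$ with $v(f_m)=m$ and $v'(f_m)=\phi(m)$. The products $f_mf_{m'}$ show that $\phi$ is subadditive. An element of level $k$ is a polynomial of degree $O(k)$ in $T$ and the entries of $u$ and $u'$, because its weights are dominant (for $r=4$ this is shown in Lemma~\ref{lem:tree}, which does not use the present lemma). This gives the bound on $\phi$.

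  It remains to prove that $l\phi(m)\le\phi(lm)$. Multiply $f_m$, $f_{lm}$ and $g$ by powers of $\eps$ so that the exponent of $\eps$ is zero in $\hat v(f_m)$ and $\hat v(f_{lm})$, and $\hat v(g)=\hat v(\omega)$. For a large prime $p$, consider
  \[ f=\Psi\bigl(f_{lm}\,f_m^{\,p-l}\,g^{\,p-1}\bigr)\in R_r^{(p)}. \]
  The case of equality in~\eqref{eq:cartier} gives $v(f)=m$. Hence $f_m$ occurs in the expansion of $f$ in the basis above, and $v'(f)\ge\phi(m)$. On the other hand, \eqref{eq:cartier} for the ordinary chart $v'$, together with $v'(g)=v'(\omega)$, gives
  \[ p\,v'(f)\le\phi(lm)+(p-l)\phi(m). \]
  The two inequalities yield $l\phi(m)\le\phi(lm)$.
\end{proof}

The next lemma is a variant of Thurston's theorem that integer valued norms are polyhedral. The first half of its proof follows de la Salle~\cite{Salle}.

\begin{lem}\label{lem:linear}
  Let $\pi$ be a relatively open rational polyhedral cone, and let $M$ be the lattice of its span.
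  \begin{enumerate}[(a)]
  \item Let $\phi:\pi\cap M\to\ZZ$ be sublinear. If $\pi$ is a subspace, or if $\phi$ is bounded above by a linear form, then $\phi$ is the maximum of finitely many integer linear forms on $M$.
  \item Let $\phi:\pi\cap M\to\ZZ^D$ be sublinear for the lexicographic order, with every coordinate bounded above by a linear form. Then $\phi$ is linear on each part of a finite partition of $\pi$ into relatively open rational cones.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Fix $m\in\pi\cap M$. For $y\in M$, the integers $\phi(lm+y)-l\phi(m)$ are defined for large $l$ and do not increase. The sum of the sequences for $y$ and $-y$ is nonnegative, so both stabilize. The limit $\phi_m(y)$ is sublinear on $M$. It is at most $\phi$ on $\pi$, and $\phi_m(y+m)=\phi_m(y)+\phi(m)$ for all $y$. Apply the same construction to $\phi_m$, successively at the vectors of a basis of $M$. Each step can only lower the function and makes it additive in one more direction. We end with an integer linear form $\psi\le\phi_m$. Thus $\psi\le\phi$ on $\pi$, and evaluation at $\pm m$ gives $\psi(m)=\phi(m)$.

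  So $\phi$ is the maximum of the integer linear forms $\psi\le\phi$. If $\pi$ is a subspace, there are only finitely many of them. Otherwise choose an integer linear form $\ell\ge\phi$. The forms $\ell-\psi$ constitute an ideal in the monoid of integer forms that are nonnegative on $\pi$. This monoid is finitely generated by Gordan's lemma. Hence so is the ideal, and its generators give finitely many $\psi$ with maximum $\phi$.

  (b) The first coordinate of $\phi$ is sublinear, so by (a) it is linear on the parts of a finite partition. On each part the second coordinate is sublinear, and we continue in the same way.
\end{proof}

\section{The cone of a node}\label{sec:cone}

Let $r=3$ and fix flag $3$ as in Section~\ref{sec:blocks}. Its stabilizer adds multiples of columns to later columns. Form a $(2n-2)\times n$ matrix $x$ whose odd rows are those of flag $1$ and whose even rows are those of flag $2$. Generically, column operations make $x$ lower triangular, and row operations then bring it to a unique normal form with
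\[ x_{ij}=0\qquad\text{unless}\qquad j\le i\le 2j. \]
Call $x_{jj}$ for $j<n$, and $x_{i,\ceil{i/2}}$ for all $i$, the \emph{corner} entries. The normal forms with nonzero corner entries make up an open set of configurations, on which flags $1$ and $3$ are opposite.

The $d$ entries of the normal form and the variable $t$ give a chart $v$. We order monomials lexicographically, reading the entries row by row from left to right and $t$ last. The leading monomial of a minor is then its main diagonal, provided that this is nonzero. Theorem~\ref{thm:cone} concerns the semigroup $S=v(R_3)\subset\ZZ^{d+1}$. For example, if $n=2$, then $S$ is generated by the exponents of $t$, $tx_{11}$, $tx_{21}$ and $tx_{11}x_{22}$. These are the vertices of the Liu--Osserman tetrahedron.

For $j\le n$, the invariant $\tau_j/t$ is the $j$th leading principal minor $x_{11}\cdots x_{jj}$, and $\tau_{2n-1}/t=\prod_ax_{2a,a}$. For $1\le h\le n-2$, append to $x$ a copy of its first $h$ columns with the even rows set to zero. The determinant of the top $n+h$ rows is an invariant with the weights of $\tau_{n+h}/t$. On normal forms it is, up to sign, $\prod_{i\le2h}x_{i,\ceil{i/2}}$ times the minor on rows $2h+1,\dots,n+h$ and columns $h+1,\dots,n$. So for $0\le h\le n-2$ the leading monomial of $\tau_{n+h}/t$ is
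\begin{equation}\label{eq:lead}
  \prod_{i=1}^{n+h}x_{i,c_h(i)},\qquad\text{where }c_h(i)=\max\{\ceil{i/2},\,i-h\}.
\end{equation}

\begin{lem}\label{lem:vertex}
  The chart $v$ is adapted to the staircase $s$, and every vector of $\ZZ^{d+1}$ is the leading exponent of a homogeneous element of $R_3[s^{-1}]$.
\end{lem}
\begin{proof}
  The form $\omega_0$ has no zeros or poles where the corner entries are nonzero, so it is $\bigwedge dx_{ij}$ times a monomial in those entries. Thus every other entry has exponent one in $v(\omega)$. By~\eqref{eq:lead}, it also has exponent one in $v(s)$. So $v(s)-v(\omega)$ is the exponent of a monomial in the corner entries that has degree zero in every row and column. Viewed as edges between rows and columns, the corner entries form a forest. Hence $v(s)=v(\omega)$.

  The leading monomials of the homogeneous elements of $R_3[s^{-1}]$ form a monoid. Let $\Gamma$ be its group of units. It contains $t$ and the leading monomials of all $\tau_j$, and we must show that it contains every entry $x_{ij}$.

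  A \emph{chain} is a nonzero product $x_{i,j_1}x_{i+2,j_2}x_{i+4,j_3}\cdots$ with $i\in\{1,2\}$ and $j_1<j_2<\cdots$. It is the leading monomial of a minor on the top rows of one flag. This minor is not changed by the row operations, and the column operations that make $x$ triangular have only $\tau_1,\dots,\tau_{n-1}$ as denominators. By Lemma~\ref{lem:blocks}(a), every chain therefore lies in the monoid. The odd rows and the even rows of~\eqref{eq:lead} are two chains whose product is a unit, so both belong to $\Gamma$. The even rows for $h=n-1$ give $\tau_{2n-1}/t$, which belongs to $\Gamma$ as well.

  Let $x_{i,j-1}$ and $x_{ij}$ be entries of the normal form, and put $h=i-j$. Take the two chains just found for $h$ and $h+1$ that contain row $i$. They contain $x_{ij}$ and $x_{i,j-1}$, respectively. Since $c_h(i-2)=j-2$ and $c_{h+1}(i+2)=j+1$, exchanging these two factors gives two chains again. Their product is unchanged, so they are units, and $x_{i,j-1}/x_{ij}\in\Gamma$. It now suffices to find one entry of each row in $\Gamma$. For $i\le n$ we have $x_{ii}=\tau_i/\tau_{i-1}$. For row $n+h$ we use~\eqref{eq:lead} and induction on $h$.
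\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
  Let $\kappa=v(s)=v(\omega)$, and for $m\in\ZZ^{d+1}$ put
  \[ o(m)=\max\{j\in\ZZ:\ m-j\kappa\in S\}. \]
  The set is nonempty by Lemma~\ref{lem:vertex}, and it is bounded above because levels in $S$ are nonnegative. The function $o$ is superadditive, $o(m+\kappa)=o(m)+1$, and $S=\{m:o(m)\ge0\}$.

  We claim that $o(lm)=l\,o(m)$ for $l\ge1$. We may assume that $o(m)=0$. If the claim fails, there are homogeneous $f,g\in R_3$ with $v(f)=lm-\kappa$ and $v(g)=m$. For large $p$, Lemma~\ref{lem:cartier} and~\eqref{eq:cartier} show that $\Psi(fg^{p-l})$ is an element of $R_3^{(p)}$ with leading exponent $m-\kappa$. Its weights do not depend on $p$, so $m-\kappa\in S$, a contradiction.

  By Lemma~\ref{lem:linear}(a), applied to $-o$, the function $o$ is the minimum of finitely many integer linear forms. Hence $S$ is the set of lattice points of a rational polyhedral cone $\calC$. The count follows from Lemma~\ref{lem:blocks}. In particular, the origin is the only point of level zero, so the points of level one form a polytope.
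\end{proof}

\section{Weighted nearest neighbor interchange}\label{sec:nni}

From now on $r=4$. We first show that $\calD$ is a cone of leading exponents. The degeneration involved is the usual factorization of conformal blocks, as in~\cite{Manon}.

\begin{lem}\label{lem:tree}
  There is a chart $v_0$, adapted to the staircase, such that $v_0(R_4)$ is the set of lattice points of $\calD$. The elements of weights $\lambda^1,\dots,\lambda^4$ have their leading exponents in $\calD(\lambda^1,\lambda^2\,|\,\lambda^4,\lambda^3)$. In particular, all weights of $R_4$ are dominant.
\end{lem}
\begin{proof}
  Let $x$ denote the $d+1$ variables of the chart of Section~\ref{sec:cone} on $\calK_3=\QQ(u,T)$. On a second copy $\QQ(u',T')$, build the same chart $x'$ after renaming flags $3,1,2$ as flags $1,2,3$. By Lemma~\ref{lem:blocks}(c), its semigroup is again $S$. The monomial $(x')^{m'}$ has degree $\lambda^3(m')$ in $T'$. To each pair of integer vectors with $\lambda^3(m')=\lambda^3(m)^*$ we attach the element
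  \[ x^m(u,T)\cdot(x')^{m'}(u',1)\in\calK_4, \]
  whose weights are $\lambda^1(m),\lambda^2(m),\lambda^2(m'),\lambda^1(m')$. Those with $m=0$ generate $\QQ(u')$, so all of them generate $\calK_4$ over $K$. The lattice of pairs has rank $2(d+1)-n$, which is the transcendence degree of $\calK_4$ over $K$. A basis of this lattice therefore gives the variables of a chart.

  Give $\eps$ the degree $(1,0)$ and the entries of column $j$ of $u$ the degree $(0,j)$, for $1\le j\le n$. Declare a monomial larger if its degree is lexicographically smaller, and break ties by comparing first $m$ and then $m'$. This defines $v_0$.

  Let $fT^\mu\in R_4$ be homogeneous, with $f$ polynomial in $\eps$, and let $f_0$ be the part of $f$ of lowest degree. The derivation that generates $E_i^\pm$ is the sum of a part acting on $u$ and a part acting on $u'$. The second part preserves the degree. The first lowers it for $E_i^+$ and raises it for $E_i^-$. So~\eqref{eq:deg} implies that $f_0$ satisfies $\deg_i^+\le\mu_i$ as a function of $u$, and $\deg_i^-\le\nu_i$ as a function of $u'$. Up to a power of $\eps$, therefore, $f_0T^\mu$ is a sum of products $g(u,T)\,g'(u',1)$, where $g,g'\in R_3$ have matching weights. Expanding in bases with distinct leading exponents, we get $v_0(fT^\mu)\in\calD$. By Lemma~\ref{lem:blocks}(b), Theorem~\ref{thm:cone} and~\eqref{eq:fusion}, every lattice point of $\calD$ occurs.

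  By~\eqref{eq:omega}, the three-point form is $\Omega(u')\wedge\bigwedge(T'_i)^2\dlog T'_i$ on the second copy. Write it as $h'\bigwedge\dlog x'_i$. Then $\Omega(u')=\pm h'(u',1)\bigwedge\dlog y_i$, where the $y_i$ form a basis of the monomials with $m=0$. Taking the product with the three-point form of the first copy gives $v_0(\omega)=(\kappa,\kappa)$.

  In the Laplace expansion of $\tau(a,b)$, the term of lowest degree assigns the first $a$ columns to $u$. It is the product of the three-point elements $\tau(a,b)$ and $\tau(-b,-a)$, the latter in the renamed flags. Thus $v_0(\tau_j)=(v(\tau_j),v(\tau_{-j}))$, and $v_0(s)=(\kappa,\kappa)$.
\end{proof}

Two symmetries of $R_4$ are evident from its definition. The first exchanges $u$ with $u'$ and $\eps$ with $\eps^{-1}$. It only rescales the parameter of $E_0^+$, and it sends $\tau(a,b)$ to $\tau(-a,b)$. The second replaces $u_j,u'_j,T_j$ by $u_{j+1},u'_{j+1},T_{j+1}$, and it sends $\tau(a,b)$ to $\tau(a,b+1)$. Both multiply $\omega$ by an element of $K^*$. Put $e=\floor{n/2}+1$, and let $\Theta$ be the first symmetry composed with the $e$th power of the second. Then $\Theta$ changes weights by
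\begin{equation}\label{eq:theta}
  (\lambda^1,\lambda^2,\lambda^3,\lambda^4)\longmapsto(\lambda^3,\sigma^e\lambda^2,\lambda^1,\sigma^{-e}\lambda^4),
\end{equation}
and $\Theta(s)$ is the product of the $2n$ elements $\tau(a,b)$ with $a+b\equiv e-1$ or $e\pmod n$. The following lemma is the heart of the paper.

\begin{lem}\label{lem:chain}
  There are homogeneous elements $s=g_0,g_1,\dots,g_{2n-1}=\Theta(s)$ of $R_4$ and ordinary charts $v_1,\dots,v_{2n-1}$ such that $v_j$ is adapted to both $g_{j-1}$ and $g_j$.
\end{lem}
\begin{proof}
  \emph{Principal minors.} Consider the configurations in which flags $1,2$ are opposite and flags $3,4$ are opposite. There are bases $(\mathbf a_i)$ and $(\mathbf b_i)$ such that the successive rows of the four flags are multiples of
  \[ \mathbf a_1,\mathbf a_2,\dots;\qquad \mathbf a_n,\mathbf a_{n-1},\dots;\qquad \mathbf b_n,\mathbf b_{n-1},\dots;\qquad \mathbf b_1,\mathbf b_2,\dots. \]
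  Scale the bases so that $(\mathbf a_i)$ has determinant one and the multiples equal one for flag $1$, for flag $4$, and for the first row of flag $3$. Write $\mathbf a_i=\sum_jY_{ij}\mathbf b_j$. The matrix $Y$ and the remaining multiples identify our open set with the product of $\GL_n$ and a torus of dimension $2n-3$.

  Let $(\alpha_j:\beta_j)$ be the points $(1:\eps),(1:0),(1:1),(0:1)$. For $0\le a,b\le n$, form the $2n\times2n$ determinant with rows $(\alpha_jw,\beta_jw)$, where $w$ runs over the first $a$, $b$, $n-a$ and $n-b$ rows of flags $j=1,2,3,4$. Here an $n$th row completes a flag to a basis of determinant one. Expanding along flags $2$ and $4$ shows that this determinant is $\tau(a,b)/t$. A projective transformation of the four points changes it only by a factor in $K^*$. So we may instead move the points $3,4$, or the points $1,2$, to $(1:0),(0:1)$ and expand along those flags.

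  To state the outcome, index the rows and columns of $Y$ modulo $n$ by the integers from $1-\floor{n/2}$ to $\ceil{n/2}$. For $0\le a\le\ceil{n/2}$ and $0\le b\le\floor{n/2}$, we find that
  \begin{equation}\label{eq:minors}
    \text{$\tau(a,b)$ and $\tau(-b,-a)$ are the principal minors of $Y$ and $Y^{-1}$ on $[1-b,a]$,}
  \end{equation}
  after the entries are multiplied by elements of $K^*$, and up to a monomial in $t$ and the torus coordinates.

  \smallskip
  \emph{The elements.} Let $I_h=[1-\floor{h/2},\ceil{h/2}]$, which consists of the first $h$ terms of the sequence $1,0,2,-1,3,\dots$. If $i$ and $j$ have positions $z(i)$ and $z(j)$ in this sequence, put
  \[ \rho(i,j)=z(i)+z(j)-1=\max\{|2i+2j-3|,\ |2i-2j|\}. \]
  For $h\le n$, the pairs with $\rho=h$ form a permutation of $I_h$. For $l\ge0$, let
  \[ \calE_l=\bigl\{(a,b)\in\ZZ^2:\ a+b\in\{\floor{l/2},\floor{l/2}+1\},\ \ |2(a-b)-1|\le l\bigr\}. \]
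  The antidiagonal of the square $[1-b,a]^2$ is given by $i+j=a-b+1$ and $|i-j|\le a+b-1$. Hence the antidiagonals of the squares with $(a,b)\in\calE_l$ partition the set $\{\rho\le l\}$.

  If $l=2c-1$, then $\calE_l$ consists of the nonnegative pairs with $a+b=c-1$, and those with $a+b=c$ and $a\ge1$. If $l=2c$, it consists of those with $a+b=c$ and $a\ge1$, and those with $a+b=c+1$ and $a,b\ge1$. In both cases $|\calE_l|=2c$. In both cases, too, the nonzero values of $a$, and those of $b$, occur with the same multiplicities as among the pairs $(\ceil{h/2},\floor{h/2})$ with $1\le h\le l$.

  For $0\le l\le n$ and $0\le l'\le n-1$, not both odd, consider the product
  \[ \prod_{(a,b)\in\calE_l}\tau(a,b)\ \prod_{h=l+1}^{n}\tau_h\ \prod_{(a,b)\in\calE_{l'}}\tau(-b,-a)\ \prod_{h=l'+1}^{n-1}\tau_{-h}. \]
  It has $2n$ factors if $l$ or $l'$ is odd. Otherwise it has $2n-1$ factors, and we multiply it by $t$. The result $s_{l,l'}\in R_4$ has the same weights as $s_{0,0}=s$.

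  Moreover, $s_{n,n-1}=\Theta(s)$. Indeed, represent the factors of $\Theta(s)$ by pairs of integers with $a+b\in\{e-1,e\}$. They then correspond to the odd residues $2(a-b)-1$ modulo $4n$. The set $\calE_n$ supplies the residues between $-n$ and $n$. The pairs $(n-b,-a)$ with $(a,b)\in\calE_{n-1}$ supply those between $n+1$ and $3n-1$.

  Exactly one of $n$ and $n-1$ is even. Raise the corresponding index from zero to its maximum in unit steps, and then do the same with the other index. The two indices are never both odd, and we obtain the sequence $g_0,\dots,g_{2n-1}$.

  \smallskip
  \emph{The charts.} Suppose that $g_j=s_{L,L'}$. We construct an ordinary chart that is adapted to $s_{l,l'}$ whenever $l\in\{L-1,L\}$ and $l'\in\{L'-1,L'\}$.

  Set the entries of $Y$ with $\rho<n$ to zero. After a permutation of the rows and columns, the resulting matrix is triangular, with the entries $\rho=n$ on its diagonal. Let $Z$ be its inverse, which is supported on $\rho\le n$. The \emph{inner} variables of the chart are the $Y_{ij}$ and $Z_{ij}$ with $\rho<n$. The \emph{outer} variables are the $Y_{ij}$ with $\rho=n$, the torus coordinates, and $t$.

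  We assign three costs to the variables. They are zero on $t$ and on the torus coordinates, and otherwise they are as follows, where $y_+=\max\{y,0\}$:
  \[ \begin{array}{c|ccc}
    &\text{first}&\text{second}&\text{third}\\ \hline
    Y_{ij}&n-\rho&(\rho-L)_+^2-(n-L)^2&(i+j)^2\\
    Z_{ij}&n-\rho&(\rho-L')_+^2-(n-L')^2&(i+j)^2
  \end{array} \]
  A monomial is larger if its triple of total costs is lexicographically smaller. Remaining ties are broken lexicographically, with $\eps$ last.

  Every entry of $Y$ is homogeneous of first cost $|n-\rho|$. Expand $Y^{-1}$ as a geometric series around the entries with $\rho=n$. This shows that every entry of $Y^{-1}$ has first cost at least $|n-\rho|$, and that for $\rho\le n$ its cheapest part is $Z_{ij}$. For $\rho=n$ we have $Z_{ij}=1/Y_{ji}$, so the first two costs in the table are valid for these entries too.

  We now find the leading term of each minor~\eqref{eq:minors} occurring in $s_{l,l'}$. The sum of the values of $\rho$ is the same for all terms of a minor. So the first cost favors exactly the terms in which $\rho\le n$ throughout. In the minor of $Y$ on $I_h$, with $l<h\le n$, the average of $\rho$ over any term is $h\ge L$. By convexity, the second cost is smallest only for the term in which $\rho=h$ throughout. In the minor of $Y$ on $[1-b,a]$, with $(a,b)\in\calE_l$, the antidiagonal has $\rho\le L$. So the first two costs favor exactly the terms with $\rho\le L$ throughout. Among them the antidiagonal is the only one with $i+j$ constant, and it alone minimizes the third cost. The same reasoning applies to $Y^{-1}$, with $L'$ in place of $L$. Consequently, every inner variable has exponent one in the leading monomial of $s_{l,l'}$.

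  The form $\omega_0$ has no zeros or poles on our open set. So it is $\bigwedge dY_{ij}$ times the invariant form of the torus, a power of $\det Y$, and a character of the torus. The leading monomial of $\det Y$, and the Jacobian of the passage to the $Z_{ij}$, are monomials in the outer variables. Hence every inner variable has exponent one in the leading exponent of $\omega$ as well.

  The leading monomials of $s_{l,l'}$ and $\omega$ thus differ by a monomial in the outer variables, all of whose weights are zero. Where the inner variables vanish, the two bases span the same lines in a fixed order. Rescaling $t$ and the rows of the flags acts transitively on this locus. So our monomial is constant, and the chart is adapted to $s_{l,l'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  Let $\Lambda$ be the set of lattice points of $\calD$. For $1\le j\le 2n-1$, the charts $v_{j-1}$ and $v_j$ are both adapted to $g_{j-1}$. Composing the bijections of Lemma~\ref{lem:wall}, we obtain a bijection
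  \[ B:\Lambda=v_0(R_4)\longrightarrow v_{2n-1}(R_4). \]
  It is linear on each part of a finite partition of $\calD$ into relatively open rational cones. To see this, suppose that the composition of the first few bijections is linear on such a cone. Its composition with the next bijection is then sublinear there and bounded by a multiple of the level, so Lemma~\ref{lem:linear}(b) applies.

  The chart $v_0\circ\Theta^{-1}$ is adapted to $\Theta(s)$, and so is $v_{2n-1}$. Lemmas~\ref{lem:wall} and~\ref{lem:linear} give a second piecewise linear bijection $B':\Lambda\to v_{2n-1}(R_4)$. Both $B$ and $B'$ commute with multiplication by positive integers.

  Let $\pi$ and $\pi'$ be parts on which $B$ and $B'$ are given by linear maps $A$ and $A'$. These are injective on the spans of $\pi$ and $\pi'$. Let $m$ be a lattice point of the cone $\pi\cap A^{-1}(A'\pi')$. Some multiple of $(A')^{-1}Am$ is a lattice point of $\pi'$, and it follows that $(B')^{-1}Bm=(A')^{-1}Am$. The cones $\pi\cap A^{-1}(A'\pi')$ are relatively open and rational, and every point of $\Lambda$ lies in exactly one of them, so they partition $\calD$. By symmetry, so do their images. Thus $(B')^{-1}B$ extends to a congruence, and by~\eqref{eq:theta} it shows that
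  \begin{equation}\label{eq:twisted}
    \calD(\alpha,\beta\,|\,\gamma,\delta)\sim\calD(\delta,\sigma^{-e}\beta\,|\,\sigma^e\gamma,\alpha).
  \end{equation}

  It remains to remove the rotations. Congruences can be inverted, composed and multiplied, and they can be restricted to subcones given by linear equations on the weights. Restrict~\eqref{eq:twisted} to $\alpha=k\varpi_i$, where $k$ is the level. By~\eqref{eq:fusion}, forgetting the node that carries $\alpha$ is a linear bijection onto the lattice points of $\calC$, and hence a congruence. This gives $\calC(\gamma,\delta,\sigma^i\beta)\sim\calC(\delta,\sigma^{-e}\beta,\sigma^{i+e}\gamma)$. After renaming the weights, it reads
  \[ \calC(\alpha,\beta,\gamma)\sim\calC(\beta,\sigma^{-j}\gamma,\sigma^j\alpha)\qquad\text{for every }j\in\ZZ/n. \]
  The case $j=0$ is the cyclic symmetry. The other cases then allow us to rotate any two weights in opposite directions. Restricting~\eqref{eq:twisted} to $\beta=k\varpi_0$ gives $\calC(\gamma,\delta,\alpha)\sim\calC(\sigma^e\gamma,\alpha,\sigma^{-e}\delta)$, which now yields the transposition. This proves (a).

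  Finally, on the right side of~\eqref{eq:twisted}, use (a) to apply $(1,\sigma^e,\sigma^{-e})$ to the weights of the first node and $(\sigma^{-e},1,\sigma^e)$ to those of the second. The two third weights remain dual, and (b) follows.
\end{proof}

\section{Scissors congruence}\label{sec:scissors}

A \emph{nearest neighbor interchange} takes an edge between two distinct nodes and exchanges one further half-edge at the first node with one at the second. Any two connected graphs with the same degree sequence and the same labeled leaves are related by a sequence of such moves~\cite[Thm.~1]{FPRR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\calC_G\subset\IR^{qd+1}$ be the cone over $\calP_{G,n}\times\{1\}$. It is obtained from a product of copies of $\calC$ by imposing linear equations on the weights. By Theorem~\ref{thm:local}(a), reordering the half-edges at a node changes $\calC_G$ by a congruence that preserves the weights of all half-edges. Given a nearest neighbor interchange, we may thus assume that its edge is the third one at both of its nodes, and that the exchanged half-edges carry $\alpha$ and $\delta$. Apply Theorem~\ref{thm:local}(b) to these two nodes and the identity to all the others. Only the weight of that edge changes, so all equations are preserved, even if some of the four adjacent half-edges are joined to each other. The graphs $G$ and $G'$ have the same degree sequence. We therefore obtain a congruence from $\calC_G$ to $\calC_{G'}$ that preserves the level $k$ and the weights of the leaves.

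  On each nonzero part, this congruence gives an isomorphism $M\to M'$ between the lattices of the spans, and this isomorphism preserves $k$. We extend it to an automorphism of $\ZZ^{qd+1}$ that preserves $k$. Let $k(M)=h\ZZ$, and let $c$ be the corank of $M$. Since $G$ has an internal edge, $\calC_G$ spans a proper subspace. This subspace contains a lattice point of level one, with the exponent of $t$ at every node. Hence $c\ge2$, or else $c=1$ and $h=1$.

  The levels of a basis of a complement of $M$ generate $\ZZ/h$, and for $c\ge2$ the group $\GL_c(\ZZ)$ is transitive on the $c$-tuples that generate $\ZZ/h$. We may also add elements of $M$ to the basis vectors. In either case, $M$ has a complement with a basis of levels $1,0,\dots,0$. The same holds for $M'$, and matching the two bases gives the extension. Its restriction to level one is a unimodular transformation of $\IR^{qd}$. To finish, intersect each part with level one and cut it into relatively open rational simplices.
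\end{proof}

For $n=2$, the lattice used by Liu and Osserman consists of the points at which $\lambda_1$ is even on every edge. The three values of $\lambda_1$ at a node have an even sum, and each move changes only one edge. So our congruence preserves that lattice as well, and we recover the scissors congruence of~\cite{FPRR}.

\section{Concluding remarks and open problems}\label{sec:remarks}

The linear forms in the proof of Theorem~\ref{thm:cone} all take the value one at $\kappa$, and all weights of $\kappa$ are $(2,\dots,2)$. So a lattice translate of $2n\calP_{G,n}$ has the form $\{x:Ax\le\mathbf 1\}$ with $A$ integral. This extends the description of $4\calP_G-\mathbf 1$ in~\cite{FPRR} and agrees with the Gorenstein property found in~\cite{Fei}.

We did not need the facets of $\calC$, and we have not compared $\calC$ with the cone of~\cite{Fei}. The particular chart is not essential, however. If the leading exponents of another chart adapted to the staircase are the lattice points of a rational polyhedral cone, then Lemmas~\ref{lem:wall} and~\ref{lem:linear} make that cone congruent to $\calC$, with the weights preserved. Theorem~\ref{thm:local} therefore holds for it too.

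Our bijections can be evaluated at any lattice point by linear algebra, but we have no closed formula for them, and we do not claim that they are continuous. For $n=2$, Wakabayashi's map is both explicit and continuous. Is there, for every $n$, a deformation of the octahedron recurrence that respects the level and realizes Theorem~\ref{thm:local}(b) by a homeomorphism?

Finally, a closed sequence of interchanges gives a piecewise unimodular self-map of $\calP_{G,n}$, and hence a permutation of a set indexing conformal blocks at every level at once. We would like to know which group these self-maps generate, and whether it is related to the action of the mapping class group on conformal blocks.

\end{document}
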